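# Local-to-global conjugacy: a uniform finite test, and undistorted subgroups of acylindrically hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogopolski and Bux proved that if every element of a non-parabolic subgroup $K$ of a relatively hyperbolic group is conjugate into a relatively quasiconvex subgroup $H$, then a finite index subgroup of $K$ is conjugate into $H$. We show that it suffices to test products of boundedly many generators of $K$, with a bound independent of $K$ and of its generating set. We also obtain a uniform bound on the index, a sharp linear bound on the conjugator and, when $K$ is not virtually cyclic, a cover of $K$ by boundedly many conjugates of $H$. We then extend the local-to-global theorem to all undistorted subgroups of finitely generated acylindrically hyperbolic groups, and compute the limiting probability that a random element of $K$ is conjugate into $H$.

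## 1. Introduction

Let $H,K\le G$. We say that $K$ is *elementwise conjugate into* $H$ if every element of $K$ is conjugate to an element of $H$. It is *virtually conjugate into* $H$ if some finite index subgroup of $K$ is conjugate into $H$.

### Known results

Minasyan [Mi] proved that the first property implies the second when $G$ is hyperbolic and $H$ is quasiconvex. Bogopolski and Bux [BB, Theorem 3.1] proved this when $G$ is finitely generated and relatively hyperbolic, $H$ is relatively quasiconvex, and $K$ is not parabolic. The bound on the conjugator given by their proof is at least exponential in the quasiconvexity constant and in the length of a loxodromic element of $K$. They bound the index independently of $K$ for limit groups [BB, Corollary 5.2].

Abbott and Hull [AH, Theorem 5.1] proved an analogue of Minasyan's result for stable subgroups of acylindrically hyperbolic groups. Hull, Minasyan and Osin [HMO, Corollary 5.8] treated finitely many subgroups $H_j$ that are convex cocompact for an action on a hyperbolic space. Their result implies that if $K$ contains a loxodromic WPD element and is not virtually conjugate into any $H_j$, then some loxodromic element of $K$ has no nonzero power conjugate into any $H_j$. Legaspi [Le, §6] has related results for groups with a constricting element. These results all assume a form of quasiconvexity.

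### A uniform finite test

We write $|g|$ for word length and $U^n$ for the set of products of $n$ elements of $U$.

**Theorem A.** *Let $G$ be generated by a finite symmetric set $S$ and hyperbolic relative to a finite collection $\mathbb P$. There are positive integers $\nu,c$, depending only on $(G,S,\mathbb P)$, with the following property.*

*Let $H$ be relatively quasiconvex with constant $\epsilon$, and put*
$$N=\#\{g\in G:|g|\le \epsilon+2\nu\}.$$
*Let $K$ be an infinite non-parabolic subgroup, and let $U=U^{-1}\ni1$ be any generating set of $K$, finite or not. Let $\lambda(K)$ be the least word length of a loxodromic element of $K$.*

1. *Suppose every loxodromic element of $U^{cN^2}$ has a nonzero power conjugate into $H$. Then there is $g\in G$ with*
$$[K:K\cap g^{-1}Hg]\le N\qquad\text{and}\qquad |g|\le\tfrac12\lambda(K)+\epsilon+c.$$
2. *Suppose $K$ is not virtually cyclic and every loxodromic element of $U^{c\cdot N!}$ is conjugate into $H$. Then $K$ is contained in the union of at most $N$ conjugates of $H$. In particular, $K$ is elementwise conjugate into $H$.*

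Taking $U=K$ in (1) recovers [BB, Theorem 3.1]. The main new point is that the test length depends on neither $K$ nor $U$, as in Serre's lemma for actions on trees. The index bound alone could be obtained by combining [BB] with the coset counting of [GMRS, HW].

Section 6 shows that the coefficient $\frac12$ is optimal. It also shows that both the index and the test length in (1) must be allowed to grow exponentially in $\epsilon$. We do not claim that the test length in (2) is optimal. Corollary 4.4 extends the uniform index bound for arbitrary $K$ from limit groups to all $G$ with virtually abelian peripheral subgroups.

### Beyond quasiconvexity

Let a countable group $G$ act acylindrically on a separable geodesic hyperbolic space $(X,d)$. Fix $o\in X$ and put $\|g\|=d(o,go)$. Fix a symmetric subadditive function $|\cdot|:G\to[0,\infty)$ with finite balls, such that $|1|=0$ and $\|g\|\le |g|$. For finitely generated $G$, the main example is a multiple of the word length.

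**Definition.** A subgroup $H$ is *tame* if there is $C\ge1$ such that every $h\in H$ can be written as $h=h_1\cdots h_m$ with
$$h_i\in H,\qquad \|h_i\|\le C,\qquad \sum_i|h_i|\le C|h|.$$

Finitely generated subgroups that are undistorted for $|\cdot|$ are tame. This covers stable subgroups. It also covers subgroups that are convex cocompact for any action, since $|\cdot|$ can be chosen to dominate the displacement for that action too. Subgroups with bounded orbits are tame, and so are relatively quasiconvex subgroups, distorted or not (Lemma 5.1).

Given subgroups $H_1,\dots,H_s$, let $G$ act on the right on $Y=\bigsqcup_jH_j\backslash G$. For $K\le G$, let $Y_K$ be the union of the finite $K$-orbits.

**Theorem B.** *Let $H_1,\dots,H_s$ be tame, and let $K\le G$ contain a loxodromic element. Then $Y_K$ is finite, and the following hold.*

1. *If every loxodromic element of $K$ has a nonzero power conjugate into some $H_j$, then $K$ is virtually conjugate into some $H_j$.*
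2. *If $K$ is not virtually cyclic and every loxodromic element of $K$ is conjugate into some $H_j$, then $K$ is contained in a finite union of conjugates of the $H_j$.*
3. *Suppose $K$ is finitely generated and not virtually cyclic. Let $(w_n)$ be a random walk whose step distribution has as support a finite symmetric generating set of $K$ containing $1$. Let $Q$ be the permutation group induced by $K$ on $Y_K$, and let $\alpha$ be the proportion of elements of $Q$ that fix a point. Then for some $\beta>0$,*
$$\Pr(w_n\text{ is conjugate into some }H_j)=\alpha+O(e^{-\beta n}).$$
*Here $\alpha=0$ exactly when $K$ is not virtually conjugate into any $H_j$.*

An element is *generalized loxodromic* if it is loxodromic WPD for some action of $G$ on a hyperbolic space. Examples are pseudo-Anosov mapping classes and fully irreducible elements of $\mathrm{Out}(F_n)$.

**Corollary C.** *Let $H$ be a finitely generated undistorted subgroup of a finitely generated group $G$. If $K\le G$ contains a generalized loxodromic element of $G$ and is elementwise conjugate into $H$, then $K$ is virtually conjugate into $H$. Moreover, if $G$ is acylindrically hyperbolic and $H\ne G$, then $H$ misses a conjugacy class of $G$.*

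## 2. Witnesses

Throughout, $G$ acts acylindrically on a geodesic hyperbolic space $X$. This means that for each $r$ there are positive integers $T(r),J(r)$ such that, whenever $d(x,y)\ge T(r)$, at most $J(r)$ elements move both $x$ and $y$ by at most $r$.

Put $\tau(g)=\lim_n d(x,g^nx)/n$, so that $d(x,g^nx)\ge n\tau(g)$ for $n\ge 0$. An element $b$ is *loxodromic* if $\tau(b)>0$. It then lies in a unique maximal virtually cyclic subgroup [DGO, Lemma 6.5 and Corollary 6.6], namely
$$E(b)=\{a:ab^ka^{-1}=b^{\pm k}\text{ for some }k\ge1\}.$$
We say that $a$ *flips* $b$ if $ab^ka^{-1}=b^{-k}$ for some $k\ge1$.

The stabilizer of $H_jg\in Y$ is $g^{-1}H_jg$. Thus an element is conjugate into some $H_j$ exactly when it fixes a point of $Y$. Likewise, $K$ is virtually conjugate into some $H_j$ exactly when $Y_K\neq\emptyset$.

Write $\operatorname{Per}(w)=Y_{\langle w\rangle}$. For $w\in K$ we have $Y_K\subseteq\operatorname{Per}(w)$. Call $w\in K$ a *witness* if it is loxodromic and $\operatorname{Per}(w)=Y_K$. The following are immediate.

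* **(W1)** If a witness has a nonzero power conjugate into some $H_j$, then $Y_K\ne\emptyset$.
* **(W2)** If a witness $w$ is conjugate into some $H_j$, and $a\in K$ acts on $Y_K$ as $w$ does, then $a\in\bigcup_{y\in Y_K}\operatorname{Stab}(y)$.
* **(W3)** If $K$ is virtually cyclic, every loxodromic element of $K$ is a witness.

Both theorems are proved by constructing witnesses. The next lemma reduces this to finite generating sets.

**Lemma 2.1.** *Let $K=\langle U\rangle$, where $U=U^{-1}\ni1$. Suppose $K$ is not virtually cyclic and contains a loxodromic element $b$ with $\operatorname{Per}(b)$ finite. Then there is a finite symmetric set $U'\subseteq U$ containing $1$ such that $K'=\langle U'\rangle$ contains $b$, is not virtually cyclic, satisfies $Y_{K'}=Y_K$, and induces the same permutation group on $Y_K$ as $K$.*

*Proof.* Consider finite symmetric sets $U'\subseteq U$ with $1\in U'$, $b\in\langle U'\rangle$ and $U'\not\subseteq E(b)$. Choose one for which $Y_{K'}\subseteq\operatorname{Per}(b)$ is smallest. Enlarging $U'$ does not change $Y_{K'}$. So this finite set is invariant under all of $U$, and equals $Y_K$. Now enlarge $U'$ to obtain the whole permutation group. ∎

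## 3. Hyperbolic estimates

The arguments in this section are standard. We include them because the uniformity of the constants matters.

Write $(x|y)_p=\frac12(d(p,x)+d(p,y)-d(x,y))$. Fix $\delta\ge1$ such that always
$$(x|z)_p\ge\min\{(x|y)_p,(y|z)_p\}-\delta.$$
We use three direct consequences.

* **(F1)** If $(x|y)_p\le r$ and $(x|y)_q\le r$, then $d(p,q)\le|d(x,p)-d(x,q)|+2r+2\delta$.
* **(F2)** If $(x|y)_p\le r$ and $(x|x')_p>r+\delta$, then $(x'|y)_p\le r+\delta$.
* **(F3)** $(x|y)_p\le d(p,[x,y])\le(x|y)_p+2\delta$.

**Lemma 3.1.** *Suppose $(x_{i-1}|x_{i+1})_{x_i}\le C$ for $0<i<n$, and $d(x_{i-1},x_i)>2C+3\delta$ for $0<i\le n$, where $C\ge0$. Then $(x_0|x_n)_{x_i}\le C+2\delta$ for all $i$, and*
$$d(x_0,x_n)\ge\sum_i\big(d(x_{i-1},x_i)-2C-2\delta\big).$$

*Proof.* By induction, $(x_0|x_{i+1})_{x_i}\le C+\delta$. Indeed, the previous step gives $(x_0|x_{i-1})_{x_i}>C+2\delta$, so (F2) applies. Summing gives the distance estimate. By symmetry $(x_{i+1}|x_n)_{x_i}>C+2\delta$, and (F2) gives the other assertion. ∎

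Call $b$ *axial at $o$* if $d(o,b^no)\le n\tau(b)+18\delta$ for all $n\ge0$. Then every power of $b$ is axial at $o$, and $(b^io|b^ko)_{b^jo}\le18\delta$ for $i\le j\le k$.

**Lemma 3.2.** *If $\tau=\tau(b)>17\delta$, then $b$ is axial at the midpoint $o$ of any geodesic $[x,bx]$.*

*Proof.* Put $D=d(x,bx)$ and $C=(x|b^2x)_{bx}$. Either $D-2C\le3\delta$, or Lemma 3.1 applies to the orbit of $x$. In both cases $D-2C\le\tau+3\delta$.

Hyperbolicity gives $(o|bo)_{bx}\ge\min\{D/2,C\}-2\delta$. Hence $d(o,bo)\le\tau+7\delta$, and so $(b^{-1}o|bo)_o\le7\delta$. Lemma 3.1 now gives $(b^{-n}o|b^no)_o\le9\delta$. Thus $f(n)=d(o,b^no)-18\delta$ satisfies $f(2n)\ge2f(n)$. Iterating gives $f(n)\le n\tau$. ∎

The next lemma uses the usual commutator argument; compare [BeF, Proposition 6].

**Lemma 3.3.** *There are $\tau_1\ge100\delta$ and $M\in\mathbb N$, depending only on the action, with the following property. Suppose $b$ is axial at $o$, $\tau=\tau(b)\ge\tau_1$, $d(o,ao)\le2\tau$, and $a$ does not flip $b$. Then $(b^{-m}o|ab^mo)_o\le M\tau$ for all $m\ge1$.*

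*Proof.* The symbol $\approx$ means equality up to an absolute multiple of $\delta$. In particular, the errors do not depend on $M$ or $\tau_1$, which we choose at the end.

Put $x_i=b^{-i}o$ and $y_i=ab^io$. Suppose $(x_m|y_m)_o>M\tau$. Then $m\ge M$.

For $3\le i\le j$ we have $(y_0|y_j)_{y_i}\le18\delta$ and $(y_0|o)_{y_i}\ge\tau$. By (F2),
$$(o|y_j)_{y_i}\le19\delta.\tag{3.1}$$
Taking $i=3$ gives $d(o,y_j)\approx j\tau+\sigma$ for $j\ge3$, where $\sigma=d(o,y_3)-3\tau$ satisfies $|\sigma|\le3\tau$.

For $3\le i\le M-4$ we have $(y_m|x_m)_{y_i}\ge M\tau-d(o,y_i)\ge\tau$. So (3.1) and (F2) give $(o|x_m)_{y_i}\le20\delta$. Also $(o|x_m)_{x_j}\le18\delta$ for $0\le j\le M$. By (F1) and the triangle inequality, in these ranges
$$d(x_j,y_i)\approx|(i-j)\tau+\sigma|.$$
Consequently, for $6\le j\le M-7$,
$$d(y_{j-3},x_j)\approx3\tau-\sigma,\qquad d(x_j,y_{j+3})\approx3\tau+\sigma,\qquad d(y_{j-3},y_{j+3})\approx6\tau.$$

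Let $f=aba^{-1}$, so that $f^ky_i=y_{i+k}$. Suppose $6\le j\le j+k\le M-7$. Both $f^kx_j$ and $x_{j+k}=b^{-k}x_j$ are at distance $\approx3\tau-\sigma$ from $y_{j+k-3}$ and at distance $\approx3\tau+\sigma$ from $y_{j+k+3}$. By (F1) they are within $r$ of each other, where $r$ is an absolute multiple of $\delta$.

Thus $b^kf^k$ moves both $x_6$ and $x_7$ by at most $r$, for $0\le k\le M-14$. Choose $\tau_1=\max\{100\delta,T(r)\}$ and $M=J(r)+14$. Since $d(x_6,x_7)\ge\tau$, two of the elements $b^kf^k$ coincide. Hence $f^l=b^{-l}$ for some $l\ge1$, so $a$ flips $b$, a contradiction. ∎

## 4. Proof of Theorem A

In this section $X$ is the Cayley graph of $G$ with respect to $S\cup\bigcup\mathbb P$, and $d_S$ is the word metric. Thus $d\le d_S$ on $G$. Geodesics are taken in $X$ unless stated otherwise. The subgroup $H$ is *relatively quasiconvex with constant $\epsilon$* if every vertex of every geodesic with endpoints in $H$ is within $d_S$-distance $\epsilon$ of $H$. We put $Y=H\backslash G$. A constant is *uniform* if it depends only on $(G,S,\mathbb P)$.

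We use the following known facts.

* **(R1)** The space $X$ is hyperbolic and the action is acylindrical [O2, Proposition 5.2]. The loxodromic elements are the non-parabolic elements of infinite order, and they satisfy $\tau\ge\tau_0$ for a uniform $\tau_0>0$ [O1, Theorem 4.25]. Every infinite non-parabolic subgroup contains one [BB, Lemma 2.9].
* **(R2)** There is a uniform integer $\nu\ge1$ such that every vertex on a side of a geodesic triangle is within $d_S$-distance $\nu$ of a vertex on another side [O1, Theorem 3.26]. For $k$-gons the same follows with $(k-2)\nu$. This is the $\nu$ of Theorem A.
* **(R3)** There is a uniform $c_0$ such that, for $x,y\in G$, each vertex $v$ of a geodesic $[x,y]$ is within $d_S$-distance $c_0$ of any $d_S$-geodesic from $x$ to $y$ [Hr, Lemma 8.8]. Hence $d_S(x,v)+d_S(v,y)\le d_S(x,y)+2c_0$.
* **(R4)** For each geodesic hyperbolic space $Z$ there is $\kappa_Z\ge0$ such that every finite set $U$ of isometries satisfies
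$$\max_{g\in U\cup U^2}\tau_Z(g)\ge\inf_{z\in Z}\max_{u\in U}d_Z(z,uz)-\kappa_Z$$
[BF, Theorem 1.4].

The first lemma follows an idea of Xie [Xi].

**Lemma 4.1.** *There is a uniform $k_0\ge2$ such that every finite non-parabolic subgroup has order at most $k_0$, and such that $U^{k_0}$ contains a loxodromic element whenever $U=U^{-1}\ni1$ is finite and generates an infinite non-parabolic subgroup.*

*Proof.* Let $Z$ be the cusped space of [GM, §3]. It is a proper hyperbolic graph obtained from a Cayley graph by attaching a horoball to each peripheral coset. The action of $G$ is proper, and is cocompact on every bounded neighbourhood of the Cayley graph. Horoball stabilizers are parabolic. Parabolic and torsion elements have $\tau_Z=0$.

Put $r=\kappa_Z+1$. There is a uniform $k$ such that, for any point within $r$ of the Cayley graph, at most $k$ elements move it by at most $r$.

Let $U=U^{-1}\ni1$ be finite and generate a non-parabolic subgroup, and suppose $U^{2k}$ contains no loxodromic element. By (R4), some $z\in Z$ is moved by at most $r$ by all of $U^k$. If $z$ were farther than $r$ from the Cayley graph, then $U$ would stabilize the horoball containing $z$. So $\#U^k\le k$. The sets $U^i$ increase strictly until they equal $\langle U\rangle$, so $\#\langle U\rangle\le k$. Take $k_0=2k$. ∎

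Part (a) of the next lemma is the counting argument of [GMRS, HW].

**Lemma 4.2.** *There is a uniform $c_1$ such that, for every loxodromic element $b$:*

*(a) $\#\operatorname{Per}(b)\le N$;*

*(b) every finite $\langle b\rangle$-orbit in $Y$ contains a coset $Hg$ with $|g|\le\frac12|b|+\epsilon+c_1$.*

*Proof.* (a) Let $Hz_1,\dots,Hz_r\in\operatorname{Per}(b)$ be distinct. Choose $n$ so that $b^n$ fixes them all, and so large that $[1,b^n]$ has a vertex $v$ at $d$-distance greater than $2\nu+\max_j|z_j|$ from both ends.

Apply (R2) to the quadrilateral $1,b^n,b^nz_j^{-1},z_j^{-1}$. The vertex $v$ must be within $d_S$-distance $2\nu$ of a vertex of $[z_j^{-1},b^nz_j^{-1}]$, whose endpoints lie in $z_j^{-1}H$. So $Hz_jv=Hu_j$ with $|u_j|\le\epsilon+2\nu$. The $u_j$ are distinct, so $r\le N$.

(b) Fix a uniform integer $k\ge2$ with $k\tau_0\ge8\nu+3$. Let $Hz\in\operatorname{Per}(b)$, and choose $n>2|z|$ with $h=zb^{kn}z^{-1}\in H$. For $0\le i\le n$ put $p_i=zb^{ki}$, and let $x_i$ be a vertex of $[1,h]$ that is $d$-nearest to $p_i$.

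Since $p_0=z$ and $p_n=hz$, we have $d(x_0,x_n)\ge kn\tau_0-2|z|$. Hence $d(x_i,x_{i+1})\ge8\nu+2$ for some $i$. Choose a vertex $v$ of $[1,h]$ between $x_i$ and $x_{i+1}$, at distance greater than $4\nu$ from both.

If $v$ were within $2\nu$ of a vertex $v'\in[p_i,x_i]$, then $d(v',x_i)\le2\nu$ by the choice of $x_i$, a contradiction. The same holds for $[p_{i+1},x_{i+1}]$. By (R2), $v$ is within $d_S$-distance $2\nu$ of a vertex of $[p_i,p_{i+1}]$. By (R2) again, it is within $d_S$-distance $(k+1)\nu$ of a vertex of some $[zb^j,zb^{j+1}]$. By (R3), that vertex is within $d_S$-distance $\frac12|b|+c_0$ of $zb^j$ or $zb^{j+1}$. Since $d_S(v,H)\le\epsilon$, we may take $c_1=c_0+(k+1)\nu$. ∎

The next proposition is the main step. Elements of the form $ab^n$ already appear in [Mi, BB, HMO]. Here the exponent is uniform, and one small set contains the fixed points of a whole semigroup. A *positive word* in $V$ is a nonempty product of elements of $V$, without inverses.

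**Proposition 4.3.** *There is a uniform $k_2$ with the following property. Let $U=U^{-1}\ni1$ be finite, and suppose $K=\langle U\rangle$ is infinite, non-parabolic and not virtually cyclic. Then there are a set $V\subseteq U^{k_2}$ generating $K$ as a group and a set $F\subseteq Y$ with $\#F\le N$, such that every positive word in $V$ is loxodromic and has all its fixed points in $F$.*

*Proof.* **Step 1: an element whose translation length dominates $U$.** Put $L=1+\inf_x\max_{u\in U}d(x,ux)$. Choose $x_0\in X$ that is moved by at most $L$ by every $u\in U$.

If $L\ge2\kappa_X+2$, then (R4) gives $b_0\in U^2$ with $\tau(b_0)\ge L/2$. Otherwise Lemma 4.1 gives $b_0\in U^{k_0}$ with $\tau(b_0)\ge\tau_0\ge\tau_0L/(2\kappa_X+2)$. Since $L\ge1$, there is a uniform $k_1$ such that $b_1=b_0^{k_1}$ satisfies
$$\tau(b_1)\ge\max\{L,\ \tau_1+4\nu\}.$$

By Lemma 3.2, $b_1$ is axial at the midpoint $o$ of $[x_0,b_1x_0]$. For $u\in U$,
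$$d(o,uo)\le L+d(x_0,b_1x_0)\le(1+k_0k_1)L.$$
Put $b=b_1^{1+k_0k_1}$ and $\tau=\tau(b)$. Then $b$ lies in a uniform power of $U$ and is axial at $o$. Moreover $\tau\ge\tau_1+4\nu$, and $d(o,uo)\le\tau$ for all $u\in U$.

**Step 2: the generating set.** Let $W$ be the set of elements of $U^2\cup\{b\}$ that do not flip $b$. Each of them moves $o$ by at most $2\tau$. Put
$$m=M+1,\qquad V=\{b^mab^m:a\in W\}.$$
Then $V\subseteq U^{k_2}$ for a uniform $k_2$.

Since $b^{2m},b^{2m+1}\in V$, the group $\langle V\rangle$ contains $b$, and hence $W$. Choose $u_0\in U\setminus E(b)$. If $u\in U$ flips $b$, then $uu_0$ and $u_0$ lie outside $E(b)$, and therefore in $W$. Thus $\langle V\rangle=K$.

**Step 3: dynamics of positive words.** Define
$$\Omega_\pm=\{p\in X:(p|b^{\pm m}o)_o\ge\tau/2\}.$$
We have $(b^{-m}o|b^mo)_o\le18\delta$, so two applications of (F2) give
$$(p_-|p_+)_o\le20\delta\qquad\text{for }p_\pm\in\Omega_\pm.\tag{4.1}$$
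For $v=b^mab^m\in V$, Lemma 3.3 gives
$$(vo|b^mo)_o=d(o,b^mo)-(b^{-m}o|ab^mo)_o\ge\tau.$$
Applying that lemma to $b^{-1}$ and $a^{-1}$ gives $(v^{-1}o|b^{-m}o)_o\ge\tau$. In particular, $v^{\pm1}o\in\Omega_\pm$ and $d(o,vo)\ge\tau$.

Let $w=v_1\cdots v_r$ be a positive word. By (4.1), Lemma 3.1 applies to $o,v_1o,v_1v_2o,\dots,wo$ with $C=20\delta$. It gives
$$d(o,wo)\ge r(\tau-42\delta),\qquad (wo|v_1o)_o\ge\tau-22\delta.$$
Hence $(wo|b^mo)_o\ge\tau-23\delta$. Symmetrically, $(w^{-1}o|b^{-m}o)_o\ge\tau-23\delta$.

These estimates apply to all positive powers of $w$, so $w$ is loxodromic. For each $p\in X$ we have $(w^{\pm n}p|w^{\pm n}o)_o\to\infty$. Therefore
$$w^{\pm n}p\in\Omega_\pm\quad\text{for all large }n.\tag{4.2}$$

**Step 4: a common bottleneck.** By (4.2), both sets $\Omega_\pm$ contain vertices. Fix vertices $q_\pm\in\Omega_\pm$. By (4.1) and (F3), the geodesic $[q_-,q_+]$ has a vertex $\xi$ with $d(o,\xi)\le23\delta$.

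Let $p_\pm\in\Omega_\pm$ be any vertices. Then $(p_\pm|q_\pm)_o\ge\tau/2-\delta$, so by (F3),
$$d(\xi,[p_\pm,q_\pm])\ge\tau/2-24\delta>2\nu.$$
By (R2), $\xi$ is within $d_S$-distance $2\nu$ of a vertex of $[p_-,p_+]$.

Now suppose a positive word $w$ fixes $Hz$. By (4.2) we may take $p_\pm=w^{\pm n}z^{-1}$ with $n$ large. Both points lie in $z^{-1}H$, so $d_S(\xi,z^{-1}H)\le\epsilon+2\nu$. Hence $Hz$ belongs to
$$F=\{Hu\xi^{-1}:|u|\le\epsilon+2\nu\}.$$
This set has at most $N$ elements and does not depend on $w$. ∎

**Proof of Theorem A.** By (R1) and Lemma 4.2(a), $\#Y_K\le N$.

*A short witness.* If $K$ is virtually cyclic, it is generated by a finite subset of $U$. Lemma 4.1 and (W3) then give a witness in $U^{k_0}$.

Otherwise, by Lemma 2.1, we may assume that $U$ is finite while constructing witnesses. Take $V$ and $F$ from Proposition 4.3. We use the standard construction of a reset word for an automaton with a sink; compare [Ry].

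For each $y\in F\setminus Y_K$, some positive word takes $y$ outside $F$. Otherwise $y$ and its images would form a finite set that each $v\in V$ maps into itself, hence onto itself. That set would be $K$-invariant, contrary to $y\notin Y_K$. A shortest such *exit word* has length at most $N$.

Start with the empty word and process the points $y\in F\setminus Y_K$ one at a time. If the current word takes $y$ to a point of $F$, that point is not in $Y_K$, and we append an exit word for it. If $F\setminus Y_K$ is empty, use any single letter. We obtain a positive word $w_0$ of length at most $N^2$ such that every point of $F\setminus Y_K$ is taken outside $F$ by some prefix of $w_0$.

We claim that every positive word $w$ beginning with $w_0$ is a witness. Suppose $yw^n=y$ with $n\ge1$. For each prefix $p$ of $w_0$, including the empty one, $yp$ is fixed by a cyclic permutation of the word $w^n$. Hence $yp\in F$. By the construction of $w_0$, this forces $y\in Y_K$, proving the claim. In particular, $U^{k_2N^2}$ contains a witness.

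Choose an integer $c\ge\max\{k_0,3k_2,c_1\}$.

*Part (1).* By (W1), $Y_K\ne\emptyset$. Let $b\in K$ be loxodromic with $|b|=\lambda(K)$. Lemma 4.2(b), applied to a $\langle b\rangle$-orbit in $Y_K$, gives $Hg\in Y_K$ with $|g|\le\frac12\lambda(K)+\epsilon+c$. The $K$-orbit of $Hg$ has size $[K:K\cap g^{-1}Hg]$, which is therefore at most $N$.

*Part (2).* The image of $K$ in $\operatorname{Sym}(Y_K)$ has order at most $N!$, and the image of $V$ generates it as a monoid. Given $a\in K$, we can therefore append fewer than $N!$ letters to $w_0$ to obtain a witness that acts on $Y_K$ as $a$ does. Since $N^2+N!\le3\cdot N!$, this witness lies in $U^{c\cdot N!}$. By (W2), $K\subseteq\bigcup_{y\in Y_K}\operatorname{Stab}(y)$. ∎

**Corollary 4.4.** *Suppose the peripheral subgroups are virtually abelian. For each relatively quasiconvex $H$ there is $n$ such that every subgroup $K$ that is elementwise conjugate into $H$ has a subgroup of index at most $n$ conjugate into $H$.*

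*Proof.* Theorem A and Lemma 4.1 cover non-parabolic $K$. For $K\le P\in\mathbb P$ we follow [BB, §4]. The group $P$ is finitely generated, so it has a torsion-free abelian normal subgroup $P'$ of finite index $k$.

By [BB, Lemma 4.3], there are $r\ge1$ conjugates of $H$, independent of $K$, such that each infinite order element of $K$ is $P$-conjugate into one of them. Since $P'$ is abelian, $K\cap P'$ is covered by $rk$ conjugates of $H$. If a group is a union of $l$ subgroups, one of them has index at most $l$ [Ne]. So some conjugate of $H$ meets $K$ in a subgroup of index at most $rk^2$. ∎

## 5. Proof of Theorem B

We first check that Theorem B includes the setting of [BB].

**Lemma 5.1.** *In the setting of Section 4, with $o=1$, relatively quasiconvex subgroups are tame.*

*Proof.* Let $h\in H$, and let $1=v_0,\dots,v_m=h$ be the vertices of a geodesic. Then $m\le|h|$. By (R3), $d_S(v_{i-1},v_i)\le|v_i|-|v_{i-1}|+2c_0$.

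Choose $f_i\in H$ with $d_S(f_i,v_i)\le\epsilon$, taking $f_0=1$ and $f_m=h$. The elements $h_i=f_{i-1}^{-1}f_i$ satisfy $\|h_i\|\le2\epsilon+1$ and $\sum|h_i|\le(1+2c_0+2\epsilon)|h|$. ∎

We now work in the general setting of Theorem B. Let $g\in G$ and $D=\|g\|$. An *$A$-path across $g$* is a sequence $p_0,\dots,p_n$ in $G$ with
$$\|p_0\|\le D/3,\qquad \|g^{-1}p_n\|\le D/3,\qquad \|p_{i-1}^{-1}p_i\|\le A,\qquad \sum_i|p_{i-1}^{-1}p_i|\le AD.$$

The next lemma says that two such paths are often close in $G$, and not just in $X$. This use of acylindricity goes back to Sisto [Si] and Mathieu–Sisto [MS]. Ding and Yang [DY] prove a related recurrence theorem for word geodesics.

**Lemma 5.2.** *For each $A\ge1$ there are $R,D_0,\theta_0>0$ with the following property. If $D=\|g\|\ge D_0$ and $p,q$ are $A$-paths across $g$, then for at least $\theta_0D$ indices $i$ there is $j$ with $|p_i^{-1}q_j|\le R$.*

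*Proof.* For $x\in G$ put $\pi(x)=(xo|go)_o$ and $\rho(x)=\|x\|-\pi(x)\ge0$. Then $|\pi(x)-\pi(y)|\le\|x^{-1}y\|$. Since $(xo|yo)_o\ge\min\{\pi(x),\pi(y)\}-\delta$, we have
$$\|x^{-1}y\|\le\rho(x)+\rho(y)+|\pi(x)-\pi(y)|+2\delta.\tag{5.1}$$
If $\pi(y)>\pi(x)+\delta$, then (F2) gives $(xo|yo)_o\le\pi(x)+\delta$, and hence
$$\rho(x)\le\|x^{-1}y\|+\delta.\tag{5.2}$$

Put $\ell=A+\delta+1$ and $m=\lfloor D/(3\ell)\rfloor$, and assume $m\ge1$. For $0\le k\le m$, let $u_k$ and $v_k$ be the first terms of $p$ and $q$, respectively, at which $\pi\ge D/3+k\ell$. These terms exist, and their $\pi$-values exceed $D/3+k\ell$ by at most $A$. So $\pi$ increases by at least $\delta+1$ from $u_k$ to $u_{k+1}$, and likewise from $v_k$ to $v_{k+1}$.

Set $\gamma_k=|u_k^{-1}u_{k+1}|+|v_k^{-1}v_{k+1}|$ for $0\le k<m$. The selected terms occur in order along their paths, so
$$\sum_k\gamma_k\le2AD\le Bm,\qquad\text{where } B=12A\ell.$$
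Call $k$ *good* if $\gamma_k\le2B$. At least $m/2$ indices are good. By (5.1) and (5.2), each good $k$ satisfies
$$\|u_k^{-1}v_k\|\le r:=2B+A+4\delta.$$

Put $t=T(2r)$, and choose $D_0$ so that $m\ge4t$. List the good indices as $k_1<k_2<\cdots$. There are at least $m/4$ pairs $(k,k')=(k_j,k_{j+t})$. Give such a pair the weight $\gamma_k+\dots+\gamma_{k'-1}$. The total weight is at most $tBm$, so at least $m/8$ pairs have weight at most $8tB$.

For one of these pairs, put
$$e=u_k^{-1}v_k,\qquad a=u_k^{-1}u_{k'},\qquad a'=v_k^{-1}v_{k'}.$$
Since $a^{-1}ea'=u_{k'}^{-1}v_{k'}$, we have
$$|a|,|a'|\le8tB,\qquad\|a\|\ge t,\qquad\|e\|\le r,\qquad\|a^{-1}ea'\|\le r.\tag{5.3}$$

Only finitely many triples $(a,a',e)\in G^3$ satisfy (5.3). Indeed, there are finitely many choices of $a$ and $a'$. If $e$ and $e_1$ are solutions for the same $a,a'$, then $ee_1^{-1}$ moves both $o$ and $ao$ by at most $2r$, and acylindricity applies.

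Let $R$ bound $|e|$ over all these triples. It does not depend on $g$, $p$ or $q$. We have found at least $m/8\ge D/(48\ell)$ indices as required. ∎

**Proposition 5.3.** *Let $H_1,\dots,H_s$ be tame, let $\Sigma\subset G$ be finite, and let $\eta>0$. There are a finite set $F\subseteq Y$ and $\theta>0$ with the following property. If $w=s_1\cdots s_n$ with $n\ge1$, $s_i\in\Sigma$ and $\tau(w)\ge\eta n$, and if $yw=y$, then*
$$\#\{0\le i<n:ys_1\cdots s_i\in F\}\ge\theta n.$$

*Proof.* It suffices to treat one subgroup $H$, with tameness constant $C$. Let $L\ge1$ bound $|\cdot|$ on $\Sigma$, and put $A=\max\{L,C,2CL/\eta\}$. Take $R,\theta_0$ from Lemma 5.2, and let $F=\{Hx:|x|\le R\}$.

Write $y=Hz$. For large $k$, put $g=zw^kz^{-1}\in H$. Then
$$\|g\|\ge k\eta n,\qquad |g|\le2|z|+kLn\le2kLn.$$
Let $p$ start at $z$ and read $s_1\cdots s_n$ exactly $k$ times, so that it ends at $gz$. Let $q$ be the path in $H$ from $1$ to $g$ given by tameness. For large $k$, both are $A$-paths across $g$.

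By Lemma 5.2, at least $\theta_0k\eta n$ indices $i$ satisfy $Hp_i\in F$. The sequence $Hp_0,\dots,Hp_{kn}$ has period $n$. So if $f$ is the number in the statement, then $kf+1\ge\theta_0k\eta n$. Let $k\to\infty$ and take $\theta=\theta_0\eta$. ∎

By contrast, a random walk on an infinite orbit rarely spends a fixed proportion of its time in a finite set. Let $w_n=s_1\cdots s_n$, where the $s_i$ are independent with law $\mu$, and the support of $\mu$ generates $K$.

**Lemma 5.4.** *Let $F\subseteq Y\setminus Y_K$ be finite and let $\theta>0$. The probability that some $y\in Y$ satisfies $\#\{0\le i<n:yw_i\in F\}\ge\theta n$ decays exponentially in $n$.*

*Proof.* On $\ell^2(Y\setminus Y_K)$, the operator $P\phi(y)=\sum_s\mu(s)\phi(ys)$ is an average of unitary operators. By strict convexity, a vector fixed by $P$ is $K$-invariant. It is therefore zero, since all orbits are infinite.

By the mean ergodic theorem, $\frac1t\sum_{i<t}P^i1_F\to0$ in $\ell^2$, and hence uniformly. Choose $t$ so that this function is at most $\theta/4$ everywhere.

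Fix $y\in F$. Let $Z_j\in[0,1]$ be the proportion of times $i\in[jt,(j+1)t)$ with $yw_i\in F$. Conditionally on $s_1,\dots,s_{jt}$, its expectation is at most $\theta/4$. Since $e^x\le1+2x$ on $[0,1]$, the conditional expectation of $e^{Z_j}$ is at most $e^{\theta/2}$. Markov's inequality, applied to the first $\lceil n/t\rceil$ blocks, gives
$$\Pr\big(\#\{i<n:yw_i\in F\}\ge\theta n\big)\le e^{\theta\lceil n/t\rceil/2-\theta n/t}\le e^{\theta/2}e^{-\theta n/(2t)}.$$

For an arbitrary starting point, consider the time and place of its first visit to $F$. There are at most $n\cdot\#F$ possibilities. For each of them, the same estimate applies to the subsequent steps. A union bound finishes the proof. ∎

**Proof of Theorem B.** Let $b\in K$ be loxodromic. Apply Proposition 5.3 with $\Sigma=\{b\}$ and $\eta=\tau(b)$. For each finite $\langle b\rangle$-orbit $O$, taking $w=b^{\#O}$ gives $\#(O\cap F)\ge\theta\,\#O$. Hence $\#\operatorname{Per}(b)\le\#F/\theta$. In particular, $Y_K$ is finite.

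*Part (3).* By [O2, Theorem 1.1], $K$ contains two independent loxodromic elements. Maher and Tiozzo [MT, Theorem 1.4] prove that for such a walk, with bounded steps on a separable hyperbolic space, there is $\eta>0$ such that $\Pr(\tau(w_n)<\eta n)$ decays exponentially. Take $F,\theta$ from Proposition 5.3 for this $\eta$ and $\Sigma=\operatorname{supp}\mu$.

Suppose $\tau(w_n)\ge\eta n$ and some $y\notin Y_K$ has period $m$ under $w_n$. Apply Proposition 5.3 to the word $(s_1\cdots s_n)^m$. For at least one of the points $y'=yw_n^j$, $0\le j<m$, we obtain
$$\#\{0\le i<n:y'w_i\in F\setminus Y_K\}\ge\theta n.$$
By Lemma 5.4, this has exponentially small probability. Thus
$$\Pr(w_n\text{ is not a witness})\ \text{ decays exponentially}.\tag{5.4}$$

A witness is conjugate into some $H_j$ exactly when its image in $Q$ fixes a point. The induced walk on the finite group $Q$ is irreducible and aperiodic, so it converges exponentially fast to the uniform distribution. This gives the formula in (3). Finally, $\alpha>0$ exactly when $Y_K\neq\emptyset$, as one sees from the identity of $Q$.

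*Parts (1) and (2).* If $K$ is virtually cyclic, (1) follows from (W3) and (W1). Otherwise apply (5.4) to the finitely generated subgroup given by Lemma 2.1. Together with equidistribution in the finite permutation group, it shows that every $a\in K$ acts on $Y_K$ as some witness does. Now (W1) gives (1), and (W2) gives (2). ∎

**Proof of Corollary C.** By [O2, Theorem 1.4], a generalized loxodromic element is loxodromic for an acylindrical action on a hyperbolic Cayley graph of $G$. This graph is countable, hence separable. The undistorted subgroup $H$ is tame for this action, so Theorem B(1) applies.

If $G$ is acylindrically hyperbolic and $H$ meets every conjugacy class, take $K=G$. Then $H$ has finite index, and every element of $G$ fixes a point of $H\backslash G$. By Jordan's theorem, a finite transitive permutation group of degree greater than one contains an element without fixed points. So $H=G$. ∎

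## 6. Sharpness

**The coefficient $\frac12$.** In the free group on $x,y$, let $H=\langle x\rangle$ and $K=\langle y^{-n}xy^n\rangle$. Then $\lambda(K)=2n+1$. If $K\cap g^{-1}Hg\neq1$, then $g\in Hy^n$, so $|g|\ge n$.

**Exponential dependence on $\epsilon$.** Let $G$ be free on $x,y,s,t$, with trivial peripheral structure. Let $K=\langle x,y\rangle$ and $U=\{1,x^{\pm1},y^{\pm1}\}$.

Take a finite folded graph $\Gamma_0$, labelled by $x,y$, with $v$ vertices. Add a balanced rooted binary tree on the same vertex set, labelling the edges to left and right children by $s$ and $t$. The result is a connected folded graph. Its fundamental group at the root is a subgroup $H\le G$ that is quasiconvex with constant $\epsilon=\log_2v$.

The Schreier graph of $H$ is obtained by attaching infinite trees at the missing edges. So the finite $K$-orbits in $H\backslash G$ are exactly the components of $\Gamma_0$ in which no $x^{\pm1}$-edge or $y^{\pm1}$-edge is missing. We make two choices of $\Gamma_0$.

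* *The index.* Let $x,y$ act as the two unit translations on the $p(p+1)$ affine lines of $\mathbb F_p^2$, and let $\Gamma_0$ be the graph of this action. Every translation preserves a line, so $K$ is elementwise conjugate into $H$. Every finite orbit has size $p$, so the least possible index is $p\ge2^{\epsilon/2}-1$.
* *The test length.* For each $a\in\mathbb Z^2$ of $\ell^1$-norm at most $n$, take the ball of radius $n$ in the Cayley graph of the infinite group $\mathbb Z^2/\langle a\rangle$. Let $\Gamma_0$ be the disjoint union of these balls, so that $v=O(n^4)$. A word of length at most $n$ with abelianization $a$ labels a loop in the corresponding ball. Thus every element of $U^n$ is conjugate into $H$. However, $K$ has no finite orbit. Here $n$ is at least a constant multiple of $2^{\epsilon/4}$.

**The virtually cyclic exception.** Let $G=K$ be infinite dihedral and let $H$ be its translation subgroup. All loxodromic elements lie in $H$, but no reflection is conjugate into $H$. So part (2) of each theorem must exclude virtually cyclic $K$.

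**Tameness and the loxodromic element.** In $\Lambda=\mathbb Z^2\rtimes\mathrm{SL}_2(\mathbb Z)$, the subgroup $\mathbb Z^2$ is elementwise conjugate into $\mathbb Z\times0$, but not virtually conjugate into it. The same holds in $\Lambda*\mathbb Z$, which is hyperbolic relative to $\Lambda$. So the assumption that $K$ contains a loxodromic element cannot be dropped.

The Rips construction [Ri] gives a hyperbolic group that maps onto $\Lambda$ with finitely generated kernel. Let $H$ and $K$ be the preimages of $\mathbb Z\times0$ and $\mathbb Z^2$. Both are finitely generated and infinite, and $K$ is elementwise but not virtually conjugate into $H$. So "tame" and "undistorted" cannot be replaced by "finitely generated", even in hyperbolic groups.

## References

[AH] C. Abbott, M. Hull, *Random walks and quasi-convexity in acylindrically hyperbolic groups*, arXiv:1909.10876.

[BB] O. Bogopolski, K.-U. Bux, *From local to global conjugacy of subgroups of relatively hyperbolic groups*, arXiv:1605.01795.

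[BeF] M. Bestvina, K. Fujiwara, *Bounded cohomology of subgroups of mapping class groups*, Geom. Topol. 6 (2002).

[BF] E. Breuillard, K. Fujiwara, *On the joint spectral radius for isometries of non-positively curved spaces and uniform growth*, arXiv:1804.00748.

[DGO] F. Dahmani, V. Guirardel, D. Osin, *Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces*, Mem. Amer. Math. Soc. 245 (2017).

[DY] L. Ding, W. Yang, *Growth gaps and exponential genericity in acylindrically hyperbolic groups*, arXiv:2607.25578.

[GM] D. Groves, J. F. Manning, *Dehn filling in relatively hyperbolic groups*, Israel J. Math. 168 (2008).

[GMRS] R. Gitik, M. Mitra, E. Rips, M. Sageev, *Widths of subgroups*, Trans. Amer. Math. Soc. 350 (1998).

[HMO] M. Hull, A. Minasyan, D. Osin, *Subgroup mixing and random walks in groups acting on hyperbolic spaces*, arXiv:2407.16069.

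[Hr] G. C. Hruska, *Relative hyperbolicity and relative quasiconvexity for countable groups*, Algebr. Geom. Topol. 10 (2010).

[HW] G. C. Hruska, D. T. Wise, *Packing subgroups in relatively hyperbolic groups*, Geom. Topol. 13 (2009).

[Le] X. Legaspi, *Growth of quasi-convex subgroups in groups with a constricting element*, arXiv:2206.06749.

[Mi] A. Minasyan, *Some properties of subsets of hyperbolic groups*, Comm. Algebra 33 (2005).

[MS] P. Mathieu, A. Sisto, *Deviation inequalities for random walks*, Duke Math. J. 169 (2020).

[MT] J. Maher, G. Tiozzo, *Random walks on weakly hyperbolic groups*, J. Reine Angew. Math. 742 (2018).

[Ne] B. H. Neumann, *Groups covered by finitely many cosets*, Publ. Math. Debrecen 3 (1954).

[O1] D. Osin, *Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems*, Mem. Amer. Math. Soc. 179 (2006).

[O2] D. Osin, *Acylindrically hyperbolic groups*, Trans. Amer. Math. Soc. 368 (2016).

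[Ri] E. Rips, *Subgroups of small cancellation groups*, Bull. London Math. Soc. 14 (1982).

[Ry] I. Rystsov, *Reset words for commutative and solvable automata*, Theoret. Comput. Sci. 172 (1997).

[Si] A. Sisto, *Quasi-convexity of hyperbolically embedded subgroups*, Math. Z. 283 (2016).

[Xi] X. Xie, *Growth of relatively hyperbolic groups*, Proc. Amer. Math. Soc. 135 (2007).
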